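# The high-power limit of pulsed waveguide arrays with three photon absorption

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that three photon absorption clamps the output light distribution of a waveguide array, using the full coupled-mode model with dispersion, Kerr effect and chirp. The limit is fixed by the lattice equation without dispersion. For hyperbolic secant pulses it is approached as the inverse logarithm of the input power, while the energy in each guide grows logarithmically. We give the clamping level in closed form for strong self-focusing. When the chirp brings the pulse to a temporal focus inside the sample, the logarithmic growth drops to at most doubly logarithmic growth.

## 1. Introduction

Discrete spatial solitons were predicted in 1988 [1] and observed in AlGaAs arrays a decade later [2]. Hudson et al. [3] drove such an array far above the self-focusing threshold. The relative powers in the guides stopped changing, although the absolute powers did not lock, and three input chirps appeared to approach a common level. Simulations attributed this clamping to three photon absorption (3PA). That evidence covers a finite range of intensities. It does not show whether a limiting distribution exists, what it is, or what it depends on.

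Limiting and pulse flattening by multiphoton absorption are well known in a single channel [4]. For a single Schrödinger equation, global existence with Kerr and quintic loss terms was proved by Antonelli and Sparber [5]. The equation without dispersion has been used to describe long-distance decay [6] and, with the sign of the loss reversed, to construct blow-up [7]. These works follow individual solutions. Clamping requires an estimate that is uniform as the input grows without bound, and we know of no earlier result of this kind.

In this work we prove such an estimate for all single-peaked pulses (Theorem 1). It gives clamping and its limit for a wide class of pulse shapes (Theorem 2), the rate of clamping for the pulses modeled in [3] (Theorem 3), and a formula for the clamping level (Theorem 4). The proofs use three established ideas: the monotonicity of nonlinear loss [8], the smoothing of functions of bounded variation as in error estimates for conservation laws [9], and the lens transformation [10], which is also used in [6].

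## 2. Theory

The field $A=(A_n)$ in an array of $M$ guides of length $L$ obeys

$$i\partial_zA_n-\frac{\beta}{2}\partial_t^2A_n+\gamma|A_n|^2A_n+i\sigma|A_n|^4A_n+(KA)_n=0,\tag{1}$$

with $\sigma>0$ and $\beta$ real. We allow two photon absorption, $\operatorname{Im}\gamma\ge0$, and any coupling matrix with $\operatorname{Im}(\bar a\cdot Ka)\ge0$, which includes linear loss. The launch condition is

$$A(0,t)=u(t)\,e^{i\alpha t^2}v,\qquad u=\eta f.\tag{2}$$

Here $v\in\mathbb C^M$ is a unit vector. The envelope $u\ge0$ is Lipschitz, square integrable and single-peaked, meaning nondecreasing and then nonincreasing. In particular $u\in H^1$.

The *standard array* of [3] has real $\gamma$, $(KA)_n=c(A_{n+1}+A_{n-1})$ for $|n|\le N$, and $v=e_0$. The pulse there is $f=\operatorname{sech}\omega t$. A slow detector measures the energies

$$E_n=\int|A_n(L,t)|^2\,dt .$$

The chirp is removed by setting

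$$q=2\alpha\beta,\qquad D=1-qz,\qquad \zeta=z/D,\qquad \tau=t/D,\qquad A=D^{-1/2}e^{i\alpha t^2/D}B(\zeta,\tau).$$

Then $D=(1+q\zeta)^{-1}$ and $dz=D^2d\zeta$. The energy in each guide is unchanged, and substitution gives

$$\partial_\zeta B=-\frac{i\beta}{2}\partial_\tau^2B+F(B),\qquad B(0)=uv,\tag{3}$$

$$F(a)_n=i\gamma D|a_n|^2a_n-\sigma|a_n|^4a_n+iD^2(Ka)_n .$$

For $q>0$ the pulse has a temporal focus at $z=1/q$. Except in Theorem 3(ii), we assume $qL<1$ and work on $0<\zeta\le\zeta_L=L/D_L$, where $D_L=1-qL$.

Dropping the dispersion term leaves the lattice equation

$$b'=F(b),\qquad b(0;x)=xv,\qquad x\ge0.\tag{4}$$

Since $(|b|^2)'\le-2\sigma|b|^6/M^2$, its solutions satisfy

$$|b(\zeta;x)|\le\min\{x,\;C\zeta^{-1/4}\}.\tag{5}$$

We fix units of time and power, and write $\|\cdot\|_p$ for norms in $\tau$, with $\|\cdot\|=\|\cdot\|_2$. Constants $C$ may depend on the parameters of the model, but never on $u$, $x$ or $\eta$. For $\alpha=0$ they are uniform in $|\beta|\le1$. On a ball $|a|\le C\zeta^{-1/4}$, the real derivatives of $F$ satisfy

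$$|F'|\le C\zeta^{-1},\qquad |F''|\le C\zeta^{-3/4}.\tag{6}$$

If $q>0$, the first bound holds for all $\zeta>0$, because $D\le1/(q\zeta)$.

## 3. Analytical Setup

The first tool is that 3PA dominates the Kerr effect at every amplitude.

**Lemma 1.** *Let $\lambda=|\gamma|^2/2\sigma$ and $\delta=\sigma/32M^2$.*

*(a) If $r'=F(b+r)-F(b)+S$, or if $r'=F'(b)r+S$, then*
$$|r(\zeta)|\le e^{\lambda L}\Big(|r(0^+)|+\int_0^\zeta|S|\Big).$$

*(b) If $V$ solves the equation in (3) with an added source $R$, then $w=B-V$ satisfies*
$$\|w(\zeta)\|^2+\delta\int_{\zeta_0}^\zeta\|w\|_6^6\le e^{2\lambda L}\Big(\|w(\zeta_0)\|^2+C\int_{\zeta_0}^\zeta\|R\|_{6/5}^{6/5}\Big).$$

*Proof.* For complex numbers $a,b$ and $w=a-b$,

$$\operatorname{Re}\bar w(|a|^4a-|b|^4b)=\tfrac12(|a|^4+|b|^4)|w|^2+\tfrac12(|a|^4-|b|^4)(|a|^2-|b|^2),$$

$$|a|^2a-|b|^2b=(|a|^2+|b|^2)w+ab\bar w .$$

The last term of the first identity is nonnegative. By the second identity, the cubic term of $F$ contributes at most

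$$|\gamma|D|ab||w|^2\le\big[\lambda D^2+\tfrac\sigma4(|a|^4+|b|^4)\big]|w|^2 .$$

Using $|w|^4\le8(|a|^4+|b|^4)$ and summing over the guides, we find for vectors

$$\operatorname{Re}\,\bar w\cdot\big(F(a)-F(b)\big)\le\lambda D^2|w|^2-\delta|w|^6 .$$

Letting $a\to b$ gives $\operatorname{Re}\,\bar w\cdot F'(b)w\le\lambda D^2|w|^2$. Both claims now follow from Gronwall's inequality and $\int D^2d\zeta\le L$. In (b), dispersion conserves $\|w\|$, and we use $2|R||w|\le\delta|w|^6+C|R|^{6/5}$. ∎

Equation (3) is locally well posed in the algebra $H^1(\mathbb R)$. The total energy is nonincreasing, and (b) applied to translates of $B$ bounds $\|\partial_\tau B\|$. Hence solutions are global. The same argument solves Eq. (1) for all $z$ when its input lies in $H^1$, as a chirped sech pulse does. Bounded, $L^2$-continuous solutions are unique by Duhamel's formula, so the two descriptions agree before the focus.

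The second tool is the lattice solution with infinite input. Put $\psi(\xi)=\min(\xi,1/\xi)$. Let $\hat v_n=v_n/|v_n|$, with $\hat v_n=0$ when $v_n=0$.

**Lemma 2.** *We have*
$$|x\,\partial_xb|\le C\zeta^{-1/4}\psi(x\zeta^{1/4}).\tag{7}$$
*The limit $b_*(\zeta)=\lim_{x\to\infty}b(\zeta;x)$ exists, and*
$$|b-b_*|\le C\zeta^{-1/4}\min\{1,(x\zeta^{1/4})^{-1}\}.\tag{8}$$
*It is the only solution of $b'=F(b)$ with*
$$b_*=(4\sigma\zeta)^{-1/4}\hat v+O(\zeta^{1/4})\quad\text{as }\zeta\to0.\tag{9}$$

*Proof.* The solution with 3PA alone is $h_n=xv_n(1+4\sigma\zeta x^4|v_n|^4)^{-1/4}$. The difference $r=b-h$ obeys

$$r'=F(h+r)-F(h)+S,\qquad S_n=i\gamma D|h_n|^2h_n+iD^2(Kh)_n,\qquad r(0)=0 .$$

Since $|S|\le C\zeta^{-3/4}$, Lemma 1(a) gives $|r|\le C\zeta^{1/4}$.

Let a dot denote $x\partial_x$. Then $|\dot h|\le Cx(1+\zeta x^4)^{-5/4}$, and

$$\dot r'=F'(b)\dot r+\big(F'(b)-F'(h)\big)\dot h+\dot S .$$

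By (6) and the bound on $r$, the last two terms are at most $C\zeta^{-1/2}|\dot h|$. Therefore

$$|\dot r|\le C\int_0^\zeta s^{-1/2}x(1+sx^4)^{-5/4}ds\le C\min(x\zeta^{1/2},x^{-1}).$$

Together with the bound on $\dot h$, this is (7). Integration in $x$ gives the limit and (8). The bound on $r$ gives (9), and Lemma 1(a) gives uniqueness. ∎

The third tool controls the steep edges that absorption creates in the pulse. Let $\rho$ be a smooth probability density supported in $[-1,1]$. For $\beta\ne0$, put

$$\varepsilon=|\beta|^{1/2},\qquad \ell=\varepsilon\zeta^{1/2},\qquad \rho_\ell(\tau)=\ell^{-1}\rho(\tau/\ell).$$

**Lemma 3.** *Let $U(\zeta,\tau)$ solve $\partial_\zeta U=F(U)$ for each $\tau$, on a range of $\zeta$ where the first bound in (6) holds. Suppose that $|U|$ and the total variation of $U$ in $\tau$ are at most $C\zeta^{-1/4}$. Suppose also that $U$ changes by at most $C\zeta^{-1/4}\Omega(\zeta)$ over a distance $\ell$, where $\Omega\le1$. Then $V=\rho_\ell*U$ solves the equation in (3) with a source $R$, and*

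$$\|R\|_1\le\frac{C\varepsilon}{\zeta^{3/4}},\qquad \|R\|_{6/5}^{6/5}\le\frac{C\varepsilon\,\Omega^{1/5}}{\zeta},\qquad \|V-U\|_1\le C\varepsilon\zeta^{1/4},\qquad\|V-U\|^2\le C\varepsilon .$$

*Proof.* Let $J(\tau)=\sup_{|s|\le\ell}|U(\tau+s)-U(\tau)|$. Then $\|J\|_\infty\le C\zeta^{-1/4}\Omega$. The bound on the variation gives $\|J\|_1\le C\ell\zeta^{-1/4}=C\varepsilon\zeta^{1/4}$. Clearly $|V-U|\le J$. The source is

$$R=\big(\partial_\zeta\rho_\ell+\tfrac{i\beta}{2}\rho_\ell''\big)*U+\big[\rho_\ell*F(U)-F(U)\big]+\big[F(U)-F(V)\big].$$

The kernel in the first term has mean zero, support in $[-\ell,\ell]$ and $L^1$ norm at most $C/\zeta$. By (6), each bracket is at most $CJ/\zeta$. Thus $|R|\le CJ/\zeta$. The claims follow from $\|J\|_p^p\le\|J\|_\infty^{p-1}\|J\|_1$. ∎

## 4. Results

We first compare the true output with the lattice prediction $U(\zeta,\tau)=b(\zeta;u(\tau))$. The input enters the error only through

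$$\Lambda=\operatorname{ess\,sup}\frac{|u'|}{1+u},$$

which stays below $\omega$ for a sech pulse of any amplitude.

**Theorem 1 (uniform approximation).** *For every input (2),*
$$\|B(\zeta_L)-U(\zeta_L)\|^2\le C\ln(2+\Lambda).$$

*Proof.* If $\beta=0$ then $B=U$, so let $\beta\neq0$. Because $u$ is single-peaked, (7) bounds the variation of $U$ by

$$2\int_0^\infty|\partial_xb|\,dx\le C\zeta^{-1/4}.$$

Since $\psi(u\zeta^{1/4})\le Cu/(1+u)$, (7) also gives $|\partial_\tau U|\le C\zeta^{-1/4}\Lambda$. Lemma 3 therefore applies with $\Omega=\min(1,\Lambda\zeta^{1/2})$.

As $\zeta\to0$, both $B$ and $V$ tend to $uv$ in $L^2$. By Lemma 1(b), $w=B-V$ satisfies

$$\|w(\zeta)\|^2+\int_0^\zeta\|w\|_6^6\le C\varepsilon\int_0^\zeta\min(1,\Lambda s^{1/2})^{1/5}\,\frac{ds}{s}.\tag{10}$$

The right side is at most $C\ln(2+\Lambda)$, and $\|V-U\|\le C$. ∎

To obtain clamping, let $W(s)$ be the length of the time interval on which $f>s$.

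**Theorem 2 (clamping).** *Suppose that, for some $0\le\nu<2$, $W(xs)/W(s)\to x^{-\nu}$ as $s\to0$ for every $x>0$. Suppose also that $\ln(2+\Lambda)=o(W(1/\eta))$. Then, as $\eta\to\infty$,*

$$\frac{E_n}{W(1/\eta)}\to\mathcal E_n=\begin{cases}|b_{*n}(\zeta_L)|^2,&\nu=0,\\[4pt] \displaystyle\nu\int_0^\infty|b_n(\zeta_L;x)|^2\,x^{-\nu-1}dx,&\nu>0,\end{cases}$$

*and the output distribution $E_n/\sum_mE_m$ converges to $\mathcal E_n/\sum_m\mathcal E_m$.*

*Proof.* By Fubini's theorem,

$$\|U_n(\zeta_L)\|^2=\int_0^\infty W(x/\eta)\,\partial_x|b_n(\zeta_L;x)|^2\,dx .$$

By (5) and (7), $\big|\partial_x|b_n|^2\big|\le C\min(x,x^{-2})$. The ratio $W(x/\eta)/W(1/\eta)$ is at most 1 for $x\ge1$. For $x<1$ and large $\eta$, it is at most $2x^{-\nu'}$ for any fixed $\nu'\in(\nu,2)$, by Potter's bound for regularly varying functions [11]. Dominated convergence gives

$$\frac{\|U_n\|^2}{W(1/\eta)}\to\int_0^\infty x^{-\nu}\,\partial_x|b_n|^2dx=\mathcal E_n .$$

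Theorem 1 gives $E_n^{1/2}-\|U_n\|=o(W(1/\eta)^{1/2})$. Finally, $\sum\mathcal E_m>0$, because a nonzero solution of $b'=F(b)$ never vanishes. ∎

The hypotheses hold with $\nu=0$ for sech pulses. They also hold with $\nu=0$ for $f=e^{-|t|^\kappa}$, $\kappa\ge1$, where $W=2(\ln\eta)^{1/\kappa}$ and $\Lambda\le C\ln\eta$. At a given $q$, sech, Gaussian and super-Gaussian pulses therefore all clamp to the same distribution.

Algebraic tails behave differently. For $f=(1+t^2)^{-\kappa/2}$ with $\kappa>1/2$, $\Lambda$ is bounded and $\nu=1/\kappa$. As $\nu\to2$, small $x$ dominates $\mathcal E_n$, and the clamped distribution tends to the linear diffraction pattern of $e^{iKL}v$.

For the pulse modeled in [3] we can say more.

**Theorem 3 (rate, and the role of chirp).** *Let $u=\eta\operatorname{sech}\omega t$ and $\eta\to\infty$.*

*(i) If $2\alpha\beta L<1$, then*

$$E_n=\frac2\omega|b_{*n}(\zeta_L)|^2\ln\eta+O(1),\qquad \frac{E_n}{\sum_mE_m}=\frac{|b_{*n}(\zeta_L)|^2}{|b_*(\zeta_L)|^2}+O\Big(\frac1{\ln\eta}\Big).\tag{11}$$

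*(ii) If $2\alpha\beta L\ge1$, then $\sum_nE_n\le C\ln\ln\eta$.*

*Proof.* (i) Let $T=\omega^{-1}\ln\eta$, so that $1\le u\,e^{\omega(|\tau|-T)}\le2$. Choose a cutoff $0\le\chi\le1$ that equals 1 on $|\tau|\le T$, vanishes on $|\tau|\ge T+1$, and has $\|\chi''\|\le C$. Take $V$ and $w$ as in Theorem 1, with $V=U$ if $\beta=0$.

Use (8) for $|\tau|\le T+1$, use $|U|\le u$ for $|\tau|\ge T$, and apply Lemma 3. This gives

$$\|\chi(V-b_*)\|_p^p+\|V-\chi b_*\|_p^p\le C\zeta^{-p/4}(1+|\ln\zeta|),\qquad p=1,2.\tag{12}$$

Since $\Lambda\le\omega$, the right side of (10) is at most $C\varepsilon\zeta^{1/10}$.

The Cauchy–Schwarz inequality alone would now leave an error of order $T^{1/2}$ in $E_n$. To remove it, consider $m=\int\chi w\,d\tau$. It satisfies $m(0^+)=0$ and $m'=F'(b_*)m+S$, where

$$S=-\frac{i\beta}{2}\int\chi''w-\int\chi R+\int\chi\big(F'(V)-F'(b_*)\big)w+\int\chi\big(F(V+w)-F(V)-F'(V)w\big).$$

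By (6) and Taylor's formula,

$$|S|\le C\Big(\|w\|+\|R\|_1+\zeta^{-3/4}\|\chi(V-b_*)\|\,\|w\|+\zeta^{-3/4}\|w\|^2+\|w\|_5^5\Big).$$

The third term is at most $C\varepsilon^{1/2}\zeta^{-19/20}(1+|\ln\zeta|)^{1/2}$. For the last, use $|w|^5\le|w|^2+|w|^6$. By (10) and Lemma 3, $\int|S|\,d\zeta\le C\varepsilon^{1/2}$. Lemma 1(a) then gives $|m|\le C\varepsilon^{1/2}$.

At $\zeta=\zeta_L$,

$$E_n-\|V_n\|^2=2\operatorname{Re}\bar b_{*n}m_n+2\operatorname{Re}\int\overline{(V-\chi b_*)_n}\,w_n\,d\tau+\|w_n\|^2=O(\varepsilon^{1/2}).$$

Also $\|V_n\|^2-\|U_n\|^2=O(\|V-U\|_1)=O(\varepsilon)$. Hence, uniformly in $\eta$,

$$E_n=\|U_n\|^2+O(|\beta|^{1/4}).\tag{13}$$

By (12), $\|V_n\|^2=2T|b_{*n}|^2+O(1)$. This proves (11).

(ii) Apply (10) and (12) up to $z=1/(2q)$, where $\zeta=\zeta_0=1/q$. They give $\|B-\tilde U\|\le C$ at $\zeta_0$, with $\tilde U=\mathbf 1_{[-T,T]}\,b_*(\zeta)$.

The solution $b_*$ continues to all $\zeta$, and $|b_*|\le C\zeta^{-1/4}$ by (5). So Lemma 3 applies to $\tilde U$ for all $\zeta\ge\zeta_0$, with $\Omega=1$. By Lemma 1(b),

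$$\|B-\rho_\ell*\tilde U\|^2\le C\big(1+\ln(\zeta/\zeta_0)\big).$$

At $\zeta=T^2$ we have $\|\rho_\ell*\tilde U\|^2\le2T|b_*|^2\le C$, and so $\|B\|^2\le C\ln T$. This plane lies at $z<1/q\le L$, and the total energy cannot increase afterwards. ∎

Equation (11) shows how relative powers can lock while absolute powers do not. Up to an error of bounded energy, the output $B$ is a flat-top pulse with the fixed lattice profile $b_*$. Additional input power lengthens this pulse.

*The logarithmic rate cannot be improved in general.* Take the standard array with $\alpha=\gamma=0$, and set

$$Q=|b_{*1}/b_{*0}|^2,\qquad \Delta(x)=|b_1(L;x)|^2-Q\,|b_0(L;x)|^2 .$$

By (5) and (8), $|\Delta|\le C\min(x^2,1/x)$. Therefore

$$\|U_1\|^2-Q\|U_0\|^2\to I=\frac2\omega\int_0^\infty\Delta\,\frac{dx}x .$$

Lemma 1(a), applied to the side guides, gives $|b_1|\le Cc\min(x,1)$ and $|b_1-b_{*1}|\le Cc/x$, uniformly for small $c$. As $c\to0$, we have $b_0\to h_0$ and $b_1/c\to i\int_0^Lh_0\,dz$. By dominated convergence,

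$$\frac I{c^2}\to\frac2\omega\int_0^\infty\Big[\Big(\int_0^Lh_0\,dz\Big)^2-\Big(\frac{4L}3h_0(L)\Big)^2\Big]\frac{dx}x .$$

This is negative, because $h_0(z)<(L/z)^{1/4}h_0(L)$ for $0<z<L$. Fix a small $c$ and then a small $|\beta|$. By (13), $E_1/E_0-Q$ is of exact order $1/\ln\eta$.

Finally we evaluate the quantity plotted in [3], the ratio of the power in a neighboring guide to that in the central guide. Define

$$\theta=\gamma\sqrt{L/\sigma},\qquad p(z)=\int_0^z\frac{ds}{\sqrt{4\sigma s(1-qs)}},\qquad\Theta=\gamma\,p(L).$$

Without chirp, $\Theta=\theta$. Let $K_+$ be the coupling matrix of the guides $1,\dots,N$ alone, and put

$$G=(e^{iK_+L})_{11}=\frac2{N+1}\sum_{j=1}^N\sin^2\!\frac{j\pi}{N+1}\,\cos\!\Big(2cL\cos\frac{j\pi}{N+1}\Big).$$

For a wide array, $G\to J_1(2cL)/(cL)$, where $J_1$ is the Bessel function.

**Theorem 4 (clamping level).** *In the standard array with $2\alpha\beta L<1$, the clamped ratio $Q=|b_{*1}/b_{*0}|^2$ at the output satisfies*

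$$Q=\frac{4\sigma c^2L}{\gamma^2}\,(1-2\alpha\beta L)\Big[1-\sqrt{\frac\pi\theta}\,\frac{G}{D_L^{3/4}}\cos\Big(\Theta-\frac\pi4\Big)+O(\theta^{-1})\Big]\tag{14}$$

*as $\gamma\to+\infty$ with the other parameters fixed.*

*Proof.* In this proof the constants are independent of $\gamma$, and we write $b$ for $b_*$. By uniqueness, $b_{-n}=b_n$. Put $y=(b_1,\dots,b_N)$.

The solution for an isolated guide is $g=(4\sigma\zeta)^{-1/4}e^{i\gamma p}$. The distance $z$ is a smooth even function of $p$, with $z\sim\sigma p^2$, and

$$g\,dz=(4\sigma z)^{1/4}D^{3/4}e^{i\gamma p}\,dp.\tag{15}$$

One integration by parts in $p$ shows that

$$Y(z,z')=ic\int_0^{z'}e^{iK_+(z-s)}e_1\,g(s)\,ds$$

satisfies $|Y|\le C_0/\gamma$ for $z'\le z\le L$.

By (9), $y(0^+)=0$. Consider an initial interval on which $|y|\le(C_0+1)/\gamma$. Let $P=|g|^2$ and $d=|b_0|^2+2|y|^2-P$. The power balance reads

$$\frac{\partial d}{\partial\zeta}=-2\sigma\mu\,(d-2|y|^2)-4\sigma\sum_{n\ge1}|y_n|^6,\qquad\mu=|b_0|^4+|b_0|^2P+P^2\ge\frac1{4\sigma\zeta}.$$

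By (9), $d$ is bounded near $\zeta=0$, while $\mu$ is not integrable there. Variation of constants thus has no initial term and gives $d=O(\gamma^{-2})$. Hence $|b_0|^2=P+O(\gamma^{-2})$.

The quotient $k=b_0/g$ has $k(0^+)=1$, and

$$\frac{\partial_\zeta k}k=i\gamma D(|b_0|^2-P)-\sigma(|b_0|^4-P^2)+2icD^2\frac{y_1}{b_0}.$$

Its total variation is therefore $O(1/\gamma)$. Duhamel's formula for the side guides gives

$$y(z)=\int_0^zk(z')\,\partial_{z'}Y(z,z')\,dz'+O(\gamma^{-2})=Y(z,z)+O(\gamma^{-2}).$$

The first error comes from the nonlinear terms in the side guides. The second equality follows by integration by parts. For large $\gamma$ this strictly improves the assumed bound on $y$, so these estimates hold up to $z=L$.

For smooth $\phi$, integration by parts and Fresnel's integral give

$$\int_0^{a}p^{1/2}\phi(p)e^{i\gamma p}dp=\frac{a^{1/2}\phi(a)e^{i\gamma a}}{i\gamma}+\frac{\sqrt\pi}2\,\frac{\phi(0)\,e^{3\pi i/4}}{\gamma^{3/2}}+O(\gamma^{-2}).$$

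Apply this to the first component of $Y(L,L)$, using (15). Here $a=p(L)$ and $\phi(0)=(2\sigma)^{1/2}G$. The result is

$$b_1=\frac c\gamma(4\sigma L)^{1/4}D_L^{3/4}e^{i\Theta}\Big[1-\frac12\sqrt{\frac\pi\theta}\,\frac G{D_L^{3/4}}\,e^{i(\pi/4-\Theta)}+O(\theta^{-1})\Big].$$

Dividing $|b_1|^2$ by $|b_0|^2=(4\sigma L/D_L)^{-1/2}+O(\gamma^{-2})$ gives (14). ∎

## 5. Conclusion

In the coupled-mode model, clamping by 3PA is a true infinite-power limit, and it survives dispersion, linear loss and two photon absorption. For the standard array with strong self-focusing, the clamped ratio is $4\sigma c^2L(1-2\alpha\beta L)/\gamma^2$ to leading order. Different chirps therefore share a level only approximately, when $|2\alpha\beta L|$ is small. The formula also ties the level directly to $\sigma$, which in [3] had to be fitted by simulation. By (9), the limit for rapidly decaying pulses depends on which guides are illuminated and with what phases, but not on the launched power ratios.

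These results are asymptotic statements about Eq. (1). The constants contain $e^{\lambda L}$ and have not been optimized, so we do not predict the onset intensity of 13 GW/cm² reported in [3]. At and beyond the temporal focus we have proved only the upper bound on the energy. The limiting distribution in that regime remains open.
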